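# Exotic quark dominance in the gluon fusion of the singlet Higgs boson of the USSM for arbitrary soft terms

Claude

*Autonomous unpublished manuscript*

## Abstract

The gluon fusion production of the singlet-like Higgs boson of the $U(1)$-extended supersymmetric model is studied analytically. Ham and Oh reported, for one exotic family and one set of parameters, that exotic loops dominate this process. We derive inequalities that hold for three exotic families with arbitrary flavor mixing, CP phases and trilinear couplings. They apply at the leading order, with the full dependence on the loop masses, when the electroweak scale is small compared with the $Z'$ mass. We show that vacuum stability confines the exotic squark amplitude to an interval fixed by masses and charges alone, and that both ends are optimal below the exotic quark threshold. A wider interval holds for a long-lived vacuum. As a result, the ratio of the exotic to the ordinary cross section grows at least as the fourth power of the lightest squark mass. Heavy ordinary squarks are also necessary: in the supersymmetric limit their $D$-term loops cancel the exotic loops exactly.

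## 1. Introduction

The Higgs boson of the standard model (SM) is produced at the Large Hadron Collider (LHC) mainly through a loop of top quarks. The top quark does not decouple from this loop, because its mass comes from the Higgs field. A similar mechanism operates whenever colored particles receive their masses from the breaking of a new gauge symmetry.

The $U(1)$-extended supersymmetric standard model (USSM) is such a theory [1,2]. The vacuum expectation value of a Higgs singlet generates the $\mu$ parameter, the mass of a $Z'$ boson, and the masses of the exotic quarks required by anomaly cancellation. The singlet-like scalar, which we call $S_3$, is the heaviest scalar Higgs boson when the $Z'$ is heavier than the pseudoscalar.

The exotic contribution to $gg\to S_3$ was calculated in Ref. [3] and, with squark $D$-terms, by Ham and Oh [4]. For one exotic family and real parameters, they found along a line in the parameter space that the exotic loops give a cross section about $10^3$ times that of the top and bottom sectors. They noted that this line need not be representative. Singlet production has also been evaluated at selected parameters in singlet extensions of the minimal supersymmetric model [5] and in $E_6$ models [6,7].

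The obstacle to a general statement is that a large trilinear coupling makes the exotic squark loop negative, so that it can cancel the exotic quark loop. The idea of limiting scalar loops by vacuum stability is not new. Reece [8] used numerical tunneling rates to exclude a reversal of the SM Higgs-gluon amplitude by top squarks. Salvio, Staub, Strumia and Urbano [9] bounded the diphoton width induced by one scalar or by degenerate copies of it. Stability limits on singlet trilinear couplings, together with $D$-term couplings to squarks, appear in a Dirac gaugino model in Ref. [10]. We know of no earlier analytic bound for general squark mass matrices, nor of a general criterion for exotic dominance in the USSM.

In this article we obtain both. The main result is the two-sided bound (23). One consequence is the following. Let the vacuum be stable, let the exotic quark masses lie between $m_{Z'}/2$ and $\bar m$, and let all squarks have masses of at least $\tilde m>m_{Z'}/2$. For charges such as those of the $E_6$ models $U(1)_N$ and $U(1)_\psi$, the exotic and ordinary cross sections then satisfy

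$$
\sqrt{\frac{\sigma^k}{\sigma^o}}\;\ge\;\frac{8(\tilde m^2-\bar m^2)}{m_{Z'}^2}-4 \tag{1}
$$

in the limit of a small electroweak scale, whatever the soft terms may be. The coefficient of $\tilde m^2$ cannot be increased.

The Higgs potential and its stability are treated in Section 2, and the Higgs mixing in Section 3. The bound on the production amplitude is derived in Section 4. Section 5 deals with the gluonic decay and the supersymmetric limit. The parameter space is analyzed in Section 6, and Section 7 contains our conclusions.

## 2. Higgs Potential

We take two Higgs doublets $H_1,H_2$, a singlet $S$, three ordinary generations, and $n$ pairs of exotic quarks $D,\bar D$ with electric charges $\mp1/3$. The superpotential is

$$
W=W_{\rm Yukawa}+\lambda S H_1^T\epsilon H_2+S\,\bar D^T h\,D , \tag{2}
$$

where $h$ is an arbitrary nonsingular complex $n\times n$ matrix. As in Ref. [4], the exotic fields do not mix with the ordinary ones. Any further colorless fields are assumed to have no vacuum expectation values and no couplings to $D\bar D$. We write $v_i=\langle H_i^0\rangle$, $v^2=v_1^2+v_2^2$, $\tan\beta=v_2/v_1$ and $s=\langle S\rangle$.

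The $U(1)'$ charges are family universal, and those of $H_1,H_2,S$ are $Q_1,Q_2,Q_3$. We define $r_\phi=Q_\phi/Q_3$ for each field, and $q=-r_D$, $\bar q=-r_{\bar D}$. The gauge invariance of $W$ gives

$$
q+\bar q=1,\qquad 2r_Q+r_{u^c}+r_{d^c}=-r_1-r_2=1 . \tag{3}
$$

The $SU(3)^2U(1)'$ anomaly is therefore proportional to $3-n$, and its cancellation requires $n=3$ [1,11]. We keep $n$ general until Section 6. The larger and the smaller of $q,\bar q$ are denoted by $q_+$ and $q_-$.

In the limit $v\to0$ the squared $Z'$ mass is

$$
N\equiv m_{Z'}^2=2g_1'^2Q_3^2s^2 .
$$

We absorb the constant $D$-term into the soft masses by setting $\hat m_\phi^2=m_\phi^2+r_\phi N/2$, and denote the scalar $\bar D^*$ by $E$. The tree-level potential of $S,D,E$, measured from the vacuum, is then

$$
\begin{aligned}
V={}&\frac{N}{4s^2}\left(|S|^2-s^2-q|D|^2-\bar q|E|^2\right)^2
+D^\dagger\hat m_D^2D+E^\dagger\hat m_{\bar D}^2E\\
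&+|S|^2\left(|hD|^2+|h^\dagger E|^2\right)+|E^\dagger hD|^2
+\left(S\,E^\dagger TD+{\rm H.c.}\right)+V_{3}+V_{Y}.
\end{aligned}\tag{4}
$$

Here $V_3\ge0$ is the color $D$-term and $V_Y=g_1^2(|D|^2-|E|^2)^2/18$. The matrices $\hat m_D^2,\hat m_{\bar D}^2$ are arbitrary Hermitian matrices, and $T$ is an arbitrary complex matrix.

The exotic quark mass matrix is $M=sh$. Its singular values $m_i$ lie between $m_{\min}$ and $\bar m\equiv m_{\max}$. The exotic squark mass matrix and its derivative $\Gamma=S\,\partial\mathcal M^2/\partial S$, taken along real $S$ at $S=s$, are

$$
\mathcal M^2=\begin{pmatrix}M_L^2&X\\X^\dagger&M_R^2\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}2M^\dagger M-qN&X\\X^\dagger&2MM^\dagger-\bar qN\end{pmatrix}, \tag{5}
$$

where $M_L^2=\hat m_D^2+M^\dagger M$, $M_R^2=\hat m_{\bar D}^2+MM^\dagger$ and $X=sT^\dagger$. We assume $\mathcal M^2>0$. For an ordinary squark the corresponding derivative is $r_\phi N$.

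We now extract two consequences of vacuum stability, using $D$-flat directions as in Refs. [12,13]. Let $d,e$ be any unit vectors in flavor space, with phases chosen so that $x=d^\dagger Xe\ge0$. Define

$$
\Sigma=d^\dagger M_L^2d+e^\dagger M_R^2e,\quad
\mu_L=|Md|,\quad \mu_R=|M^\dagger e|,\quad \nu=|e^\dagger Md| . \tag{6}
$$

Then $m_{\min}\le\mu_{L,R}\le\bar m$ and $\nu\le\min(\mu_L,\mu_R)$.

Put $S=st$, $D=s\sqrt y\,d$ and $E=-s\sqrt y\,e$, with $D$ and $E$ along the same color direction. Both $V_3$ and $V_Y$ vanish. With $\omega=t^2-1$ we have

$$
\frac{V}{s^2}=\frac N4(\omega-y)^2+\nu^2y^2+y\left[\Sigma+(\mu_L^2+\mu_R^2)\,\omega-2tx\right]. \tag{7}
$$

The first two terms can be rearranged as

$$
\begin{gathered}
\frac N4(\omega-y)^2+\nu^2y^2=\delta(\nu)\,\omega y+\left(\frac{\sqrt N}{2}\,\omega-\sqrt{\frac N4+\nu^2}\;y\right)^2,\\
\delta(\nu)=\sqrt{\frac{N^2}{4}+N\nu^2}-\frac N2 .
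\end{gathered}\tag{8}
$$

The function $\delta$ is increasing, and $0\le\delta(\nu)\le\nu^2$.

We call the vacuum *stable* if $V\ge0$ for all $S,D,E$. This is necessary for it to be the global minimum of the full potential. For each $t>1$ there is a $y>0$ at which the square in Eq. (8) vanishes. Stability thus requires $\Sigma+\kappa(t^2-1)-2tx\ge0$ for all $t>1$, where

$$
\kappa=\mu_L^2+\mu_R^2+\delta(\nu).
$$

If $x>\kappa$ we may choose $t=x/\kappa$. Hence, for every pair $d,e$,

$$
x\le\kappa\qquad\text{or}\qquad x^2\le\kappa(\Sigma-\kappa). \tag{9}
$$

A vacuum that is not stable may still be long-lived. We use the standard variational expression for the tunneling action [14],

$$
I=\inf_{\mathcal U<0}\frac{\mathcal K^2}{4|\mathcal U|},\qquad
\mathcal K=\int\sum_\phi|\partial\phi|^2,\qquad \mathcal U=\int V . \tag{10}
$$

The infimum runs over four-dimensional Euclidean configurations of $S,D,E$ that approach the vacuum at infinity. Admitting more scalars can only lower $I$. A lifetime longer than the age of the universe requires $I\gtrsim400$ [15].

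Take $y=\omega=\rho^2$ in Eq. (7), and let $\kappa_0=\mu_L^2+\mu_R^2+\nu^2$. Since $t=\sqrt{1+\rho^2}\ge\rho$,

$$
\sum_\phi|\partial\phi|^2\le3s^2(\partial\rho)^2,\qquad
V\le s^2\left(\Sigma\rho^2-2x\rho^3+\kappa_0\rho^4\right).
$$

For $x>0$, choose the Gaussian profile $\rho=\rho_0e^{-\ell^2}$, where $\ell$ is the Euclidean radius and $\rho_0=9\Sigma/(4x)$. Then $\mathcal K\le3\pi^2s^2\rho_0^2$, and

$$
\mathcal U\le\pi^2s^2\left(\frac{\Sigma\rho_0^2}{4}-\frac{2x\rho_0^3}{9}+\frac{\kappa_0\rho_0^4}{16}\right)
=-\pi^2s^2\rho_0^4\,Y,\qquad Y=\frac{4x^2}{81\Sigma}-\frac{\kappa_0}{16}.
$$

Either $Y\le0$ or $I\le9\pi^2s^2/(4Y)$. As $729\pi^2/16<450$, in both cases

$$
x^2\le\eta\,\Sigma,\qquad \eta=\frac{81}{64}\,\kappa_0+\frac{450\,s^2}{I}. \tag{11}
$$

## 3. Higgs Masses and Mixings

We expand in $v$ at fixed dimensionless couplings, $s$, $\tan\beta$, pseudoscalar mass $m_A$, trilinear terms and squark masses $\hat m_\phi^2$. We assume $m_A\ne m_{Z'}$.

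The tree-level scalar mass matrix is given in Ref. [4]. At $v=0$ its eigenvalues are $0$, $m_A^2$ and $N$, the last belonging to the singlet. Everything below applies to the singlet-like state $S_3$, whether or not it is the heaviest. The singlet-doublet entries are odd in $v$:

$$
\begin{aligned}
M_{13}&=\frac vs\cos\beta\left(r_1N+2\lambda^2s^2-m_A^2\sin^2\beta\right)+O(v^3),\\
M_{23}&=\frac vs\sin\beta\left(r_2N+2\lambda^2s^2-m_A^2\cos^2\beta\right)+O(v^3).
\end{aligned}\tag{12}
$$

The other entries are even. Let $(O_{13},O_{23},O_{33})$ be the eigenvector of $S_3$. Then $O_{13}$ and $O_{23}$ are odd in $v$, while $O_{33}=1+O(v^2)$ and $m_{S_3}^2=N+O(v^2)$.

First-order perturbation theory gives $(v/s)\theta_h$ and $(v/s)\theta_H$ for the components of $S_3$ along the light and heavy doublet states, where

$$
\begin{aligned}
\theta_h&=r_1\cos^2\beta+r_2\sin^2\beta+\frac{4\lambda^2s^2-m_A^2\sin^22\beta}{2N},\\
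\theta_H&=\sin\beta\cos\beta\,\frac{(r_2-r_1)N-m_A^2\cos2\beta}{N-m_A^2}.
\end{aligned}\tag{13}
$$

The normalized couplings to top and bottom quarks are, up to $O(v^2)$,

$$
\zeta_t\equiv\frac{sO_{23}}{v_2}=\theta_h+\theta_H\cot\beta,\qquad
\zeta_b\equiv\frac{sO_{13}}{v_1}=\theta_h-\theta_H\tan\beta .
$$

In Section 4 we treat $p^2=m_{S_3}^2$ as independent of $N$, so that a radiatively corrected Higgs mass may be used there.

## 4. Higgs Productions in $pp$ Collisions

The one-loop form factors of a quark and of a squark are well known [16]. Let $\tau=4m^2/p^2$ and $f(\tau)=\arcsin^2(1/\sqrt\tau)$, continued to $\tau<1$ by $p^2\to p^2+i0$. We normalize the form factors as

$$
\begin{aligned}
F(m^2)&=\tfrac32\tau\left[1+(1-\tau)f(\tau)\right]=3\int_\Delta\frac{(1-4u)\,m^2}{m^2-up^2},\\
G(m^2)&=\frac{12}{p^2}\left[\tau f(\tau)-1\right]=24\int_\Delta\frac{u}{m^2-up^2}.
\end{aligned}\tag{14}
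$$

Here $\int_\Delta$ is the integral over Feynman parameters $x_1,x_2\ge0$ with $x_1+x_2\le1$, and $u=x_1x_2\le1/4$. One has $\int_\Delta1=1/2$ and $\int_\Delta u=1/24$. For $m^2>p^2/4$ it follows that $G$ is decreasing and

$$
1\le F\le\frac32,\qquad \frac1{m^2}\le G\le\frac1{m^2-p^2/4}. \tag{15}
$$

The bounds on $F$ also hold at threshold. For $0<m^2<p^2/4$, ${\rm Im}\,F>0$.

Gluon couplings are diagonal in the mass basis. With $\partial=s\sum_lO_{l3}\,\partial/\partial v_l$ and $v_3=s$, the amplitude is therefore

$$
\mathcal A=\sum_{\rm quarks}(\partial\log m)\,F(m^2)
+\frac18\,{\rm tr}\left[(\partial\mathcal M^2_{\rm all})\,G(\mathcal M^2_{\rm all})\right], \tag{16}
$$

where $\mathcal M^2_{\rm all}$ is the mass matrix of all color-triplet scalars. For a collider energy $E_{pp}$ and $\tau_S=p^2/E_{pp}^2$, the leading-order cross section is

$$
\sigma(pp\to S_3)=\frac{\alpha_s^2\,|\mathcal A|^2}{1152\,\pi s^2}\;\tau_S\int_{\tau_S}^1\frac{d\xi}{\xi}\,g(\xi)\,g(\tau_S/\xi), \tag{17}
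$$

with $g$ the gluon distribution.

A change of sign of both Higgs doublets is undone by a change of sign of the squark doublets. Together with the parities of $O_{l3}$, this makes the trace in Eq. (16) even in $v$. The trace is smooth in $v$ provided that no squark is massless or at threshold at $v=0$. Thus, neglecting the light quarks, $\mathcal A=\mathcal A^k+\mathcal A^o+O(v^2)$, where the exotic and ordinary parts are

$$
\begin{aligned}
\mathcal A^k&=\mathcal F+\mathcal B,&\mathcal F&=\sum_{i=1}^nF(m_i^2),&\mathcal B&=\frac18{\rm tr}\left[\Gamma\,G(\mathcal M^2)\right],\\
\mathcal A^o&=\mathcal C+\mathcal T,&\mathcal C&=\frac N8\sum_{j=1}^{12}r_j\,G(m_{\tilde q_j}^2),&\mathcal T&=\zeta_tF(m_t^2)+\zeta_bF(m_b^2).
\end{aligned}\tag{18}
$$

The sum in $\mathcal C$ runs over all ordinary squarks. The term $\mathcal T$ is $O(v^2\log^2v)$ and vanishes in the limit $v\to0$. We display it because of its logarithmic enhancement.

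Only $\mathcal B$ depends on mixing angles and phases. Suppose that all exotic squarks are heavier than $m_{S_3}/2$. By Eq. (14),

$$
\mathcal B=3\int_\Delta u\,{\rm tr}\left[\Gamma\,\mathcal R(up^2)\right],\qquad
\mathcal R(z)=(\mathcal M^2-z)^{-1}, \tag{19}
$$

and $\mathcal R(z)>0$ for $0\le z\le p^2/4$.

We first reduce the flavor problem exactly to $n$ problems of size $2\times2$. The device is the canonical correlation decomposition of statistics [17]. Fix $z$ and put

$$
K=(M_L^2-z)^{-1/2}X(M_R^2-z)^{-1/2}.
$$

Choose orthonormal bases $\phi_i,\psi_i$ with $K\psi_i=k_i\phi_i$ and $K^\dagger\phi_i=k_i\psi_i$. The positivity of $\mathcal M^2-z$ gives $0\le k_i<1$.

Let $d_i$ and $e_i$ be the unit vectors along $(M_L^2-z)^{-1/2}\phi_i$ and $(M_R^2-z)^{-1/2}\psi_i$, and set

$$
a_i=d_i^\dagger(M_L^2-z)d_i,\qquad b_i=e_i^\dagger(M_R^2-z)e_i,\qquad x_i=d_i^\dagger Xe_i .
$$

Then $(M_L^2-z)^{-1/2}\phi_i=d_i/\sqrt{a_i}$, $(M_R^2-z)^{-1/2}\psi_i=e_i/\sqrt{b_i}$, and $x_i=k_i\sqrt{a_ib_i}$. In particular,

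$$
\Delta_i\equiv a_ib_i-x_i^2>0,\qquad 2x_i<a_i+b_i .
$$

With $\Lambda={\rm diag}(M_L^2-z,\,M_R^2-z)$ we have

$$
\mathcal M^2-z=\Lambda^{1/2}\begin{pmatrix}1&K\\K^\dagger&1\end{pmatrix}\Lambda^{1/2}.
$$

The middle factor splits into $2\times2$ blocks in the bases $\phi_i,\psi_i$. Inverting each block gives

$$
\mathcal R(z)=\sum_{i=1}^n\frac1{\Delta_i}
\begin{pmatrix}b_i\,d_id_i^\dagger&-x_i\,d_ie_i^\dagger\\-x_i\,e_id_i^\dagger&a_i\,e_ie_i^\dagger\end{pmatrix}. \tag{20}
$$

Consequently,

$$
\begin{gathered}
{\rm tr}\,\mathcal R=\sum_i\frac{a_i+b_i}{\Delta_i},\qquad
{\rm tr}\,[\Gamma\mathcal R]=\sum_i\frac{P_i}{\Delta_i},\\
P_i=(2\mu_{L,i}^2-qN)\,b_i+(2\mu_{R,i}^2-\bar qN)\,a_i-2x_i^2 ,
\end{gathered}\tag{21}
$$

where $\mu_{L,i},\mu_{R,i}$ are given by Eq. (6) for the pair $d_i,e_i$. These vectors depend on $z$ and need not be orthogonal. This causes no difficulty, because Eqs. (9) and (11) hold for every pair.

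It remains to compare each $P_i$ with $a_i+b_i$. We drop the index $i$ and note that $\Sigma=a+b+2z$. Omitting the term $-2x^2$ gives at once

$$
P\le(2\bar m^2-q_-N)(a+b).
$$

For a stable vacuum we claim that

$$
x^2\le\left(\kappa+\Theta\,\frac z4\right)(a+b),\qquad
\Theta=\begin{cases}0,&m_{S_3}\le2m_{\min},\\1,&m_{S_3}>2m_{\min}.\end{cases} \tag{22}
$$

If $x\le2\kappa+\Theta z/2$, this follows from $x^2\le x(a+b)/2$. Otherwise $x>\kappa$, and Eq. (9) gives

$$
x^2\le\kappa(a+b)+\kappa(2z-\kappa).
$$

For $\Theta=0$ the last term is not positive, since $\kappa\ge2m_{\min}^2\ge p^2/2\ge2z$. For $\Theta=1$ we use $(\kappa-z/2)^2\ge0$ and $a+b>2x>4\kappa+z$ to obtain

$$
\kappa(2z-\kappa)\le\frac z4(4\kappa+z)\le\frac z4(a+b).
$$

This proves Eq. (22). Inserting it in $P$, we find

$$
P\ge-\left(2\mu_R^2+2\delta(\nu)+qN+\Theta\frac z2\right)b-\left(2\mu_L^2+2\delta(\nu)+\bar qN+\Theta\frac z2\right)a .
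$$

For a vacuum with tunneling action $I$ we use Eq. (11) instead. It implies $x^2\le(\eta+z/2)(a+b)$. Indeed, if $x\le2\eta+z$ this follows from $x^2\le x(a+b)/2$. Otherwise $a+b>4\eta$, so that $2\eta z\le z(a+b)/2$.

Since $\nu\le\mu_L$, we also have

$$
\frac{81}{64}\kappa_0-\mu_L^2\le\frac{98\mu_L^2+81\mu_R^2}{64}<3\bar m^2,
$$

and likewise with $L$ and $R$ exchanged. Therefore

$$
P\ge-\left(6\bar m^2+\frac{900s^2}{I}+q_+N+z\right)(a+b).
$$

We now use $z\le p^2/4$, sum over $i$ with Eq. (21), and integrate as in Eq. (19). This gives our main result.

**Bound on the exotic squark amplitude.** *Let the $2n$ exotic squarks have masses $m_{\tilde k_j}>m_{S_3}/2$. For arbitrary Yukawa, soft-mass and trilinear matrices,*

$$
-\frac{c_-}{8}\sum_{j=1}^{2n}G(m_{\tilde k_j}^2)\;\le\;\mathcal B\;\le\;\frac{c_+}{8}\sum_{j=1}^{2n}G(m_{\tilde k_j}^2), \tag{23}
$$

*where $c_+=2\bar m^2-q_-N$ and*

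$$
c_-=\begin{cases}
2\bar m^2+2\delta(\bar m)+q_+N+\Theta\,m_{S_3}^2/8,&\text{for a stable vacuum},\\[2pt]
6\bar m^2+900\,s^2/I+q_+N+m_{S_3}^2/4,&\text{for tunneling action }I.
\end{cases}\tag{24}
$$

*The upper bound needs no stability assumption.*

We next show that $c_+$, and $c_-$ for a stable vacuum with $\Theta=0$, cannot be reduced. Take $M=m$, $M_L^2=a_0$, $M_R^2=b_0$ and $X=x$, all proportional to the unit matrix. Here $\Sigma=a_0+b_0$ and $\kappa=2m^2+\delta(m)$. Suppose that $x^2<a_0b_0$ and $x^2<\kappa(\Sigma-\kappa)$. We check that the vacuum is then stable if $s$ is large at fixed masses, that is, if $h$ and $g_1'$ are small.

Let $t=|S|/s$, $y_D=|D|^2/s^2$, $y_E=|E|^2/s^2$ and $w=|E^\dagger D|/s^2\le\sqrt{y_Dy_E}$. Dropping $V_3$, we have $V/s^2\ge U+g_1^2s^2(y_D-y_E)^2/18$, where

$$
U=\frac N4(\omega-qy_D-\bar qy_E)^2+y_D(a_0+m^2\omega)+y_E(b_0+m^2\omega)-2txw+m^2w^2 . \tag{25}
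$$

Consider first $y_D=y_E=y>0$.

- If $y\le tx/m^2$, the minimum over $w$ is at $w=y$. Then Eq. (8) gives $U\ge y(\Sigma-\kappa-x^2/\kappa)>0$.
- If $y>tx/m^2$, the last two terms of $U$ are at least $-txy$. Then $U\ge y[\Sigma-2m^2-x^2/(8m^2)]>0$, because $x^2<3m^2(\Sigma-2m^2)$.

For $y=0$, $U$ is positive unless $t=1$. Hence $U>0$ on the set $y_D=y_E$, except at the vacuum.

The vacuum itself is a strict local minimum of $U$. Once the term $g_1^2s^2(y_D-y_E)^2/18$ is added, the quartic part is positive definite, so the sum is positive at large fields, uniformly as $s$ increases. On the compact region that remains, this term makes the sum positive for large $s$. The vacuum is therefore stable.

Now choose $a_0=\tilde m^2+\chi$ and $x^2=\chi b_0$, with $\tilde m>m_{S_3}/2$, and let $b_0\to\infty$. The conditions above hold for large $b_0$ whenever $0\le\chi<\kappa$. Half of the squark masses tend to $\tilde m$ and the others to infinity, and Eq. (21) gives

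$$
\mathcal B\to\frac n8\left(2m^2-qN-2\chi\right)G(\tilde m^2). \tag{26}
$$

Exchanging $D$ and $E$ replaces $q$ by $\bar q$. The choice $\chi=0$ reaches the upper end of Eq. (23), and $\chi\to\kappa$ reaches the lower end.

Equation (26) also shows that some stability assumption is indispensable. If only a local minimum is demanded, $\chi$ is unrestricted. The squark loop can then cancel the quark loop below threshold, however large $\tilde m$ is.

## 5. Higgs Decays

The gluonic width is governed by the same amplitude,

$$
\Gamma(S_3\to gg)=\frac{\alpha_s^2\,m_{S_3}^3}{144\,\pi^3s^2}\,|\mathcal A|^2 . \tag{27}
$$

All our bounds on cross section ratios therefore apply to the gluonic widths as well.

The amplitude can also be found exactly in the opposite regime, where supersymmetry is unbroken in the colored sector. Let $v\to0$, $p^2=N$, $T=0$ and $\hat m_\phi^2\to0$. Each exotic quark of mass $m$ is then accompanied by two squarks of the same mass. By Eqs. (3) and (5), their entries in $\Gamma$ add up to $4m^2-N$. The supermultiplet contributes

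$$
F(m^2)+\frac{4m^2-N}{8}\,G(m^2)=3\int_\Delta\frac{(1-4u)m^2+u(4m^2-N)}{m^2-uN}=\frac32 . \tag{28}
$$

This is independent of $m$, both below and above threshold.

For the ordinary squarks, Eq. (3) gives $\sum_jr_j=3$. For any masses we may thus write

$$
\mathcal C=-\frac92+\frac32\sum_{j=1}^{12}r_j\,\tau_jf(\tau_j),\qquad \tau_j=\frac{4m_{\tilde q_j}^2}{N}. \tag{29}
$$

Since $\tau f(\tau)\to0$ as $\tau\to0$, the supersymmetric limit is

$$
\mathcal A^k=\frac{3n}{2},\qquad\mathcal A^o=-\frac92,\qquad\mathcal A=\frac32\,(n-3). \tag{30}
$$

*In the supersymmetric limit the one-loop amplitude is proportional to the $SU(3)^2U(1)'$ anomaly. In the anomaly-free model, the ordinary squarks cancel the exotic loops exactly, for all exotic masses.*

Exotic dominance thus depends on supersymmetry breaking. It does not follow from the smallness of the singlet-doublet mixing alone.

## 6. Analysis of the Parameter Space

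We set $n=3$ and $p^2=N$. We denote by $\sigma^k$ and $\sigma^o$ the cross sections obtained from $\mathcal A^k$ and $\mathcal A^o$ separately. Their ratio $R=\sigma^k/\sigma^o=|\mathcal A^k/\mathcal A^o|^2$ does not depend on the collider energy or on the gluon distribution.

Let all squarks have masses of at least $\tilde m>m_{Z'}/2$, and put $\bar r=\frac13\sum_j|r_j|$. Then $\bar r=1$ if all $r_j\ge0$. This is the case for $U(1)_N$, where $q_+=3/5$, and for $U(1)_\psi$, where $q_+=1/2$ [1,2].

Because $c_+\le c_-$, Eqs. (18) and (23) give

$$
|\mathcal A^k|\ge|\mathcal F|-\frac34\,c_-\,G(\tilde m^2),\qquad
|\mathcal A^o|\le\frac38\,\bar rN\,G(\tilde m^2)+|\mathcal T| . \tag{31}
$$

In the limit $v\to0$, Eq. (15) then yields, for any exotic quark masses,

$$
\sqrt R\ge\frac1{\bar rN}\left[\frac83\,|\mathcal F|\left(\tilde m^2-\frac N4\right)-2c_-\right]. \tag{32}
$$

The quark sum $\mathcal F$ never vanishes. If some exotic quark is lighter than $m_{Z'}/2$, then ${\rm Im}\,\mathcal F>0$. The squark terms are real, so no cancellation of the total amplitude is possible in this case.

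From now on let $m_{\min}\ge m_{Z'}/2$, so that $3\le\mathcal F\le9/2$. For a stable vacuum $c_-\le4\bar m^2+q_+N$, and

$$
\sqrt R\ge\frac1{\bar r}\left[\frac{8(\tilde m^2-\bar m^2)}{m_{Z'}^2}-2-2q_+\right]. \tag{33}
$$

For a vacuum with $I\ge400$ the corresponding bound is

$$
\sqrt R\ge\frac1{\bar r}\left[\frac{8\tilde m^2-12\bar m^2-\frac92s^2}{m_{Z'}^2}-\frac52-2q_+\right]. \tag{34}
$$

Let us specialize to a stable vacuum with $r_j\ge0$ and $0\le q\le1$. Equation (33) then implies Eq. (1). In particular,

$$
\tilde m^2\ge\bar m^2+\tfrac92\,m_{Z'}^2\quad\Longrightarrow\quad R>10^3 . \tag{35}
$$

*The ratio reported in Ref. [4] along one line therefore holds throughout the region (35), for all flavor structures, phases and trilinear couplings compatible with stability.*

The coefficient of $\tilde m^2$ in Eq. (1) is exact. For degenerate ordinary squarks at $\tilde m$ and $\tilde m\gg\bar m\ge m_{\min}\gg m_{Z'}$, we have $\mathcal A^k\to3$ and $\mathcal A^o\simeq3N/(8\tilde m^2)$.

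The total rate is bounded on both sides as well. Since $\mathcal C\ge0$, Eq. (23) gives

$$
3\,\frac{\tilde m^2-\bar m^2-(1+q_+)N/4}{\tilde m^2-N/4}\;\le\;\mathcal A\;\le\;\frac92+\frac{3(4\bar m^2+N)}{8(\tilde m^2-N/4)} . \tag{36}
$$

Through Eq. (17), this guarantees a nonzero cross section whenever $\tilde m^2>\bar m^2+(1+q_+)N/4$.

There is also a converse to Eq. (35). Suppose that only the exotic squarks obey that mass condition, and that the ordinary squark masses lie between $m_{Z'}/2$ and some value $\tilde m_o$. Equations (15) and (23) give $0<\mathcal A^k\le6$ and $\mathcal C\ge3N/(8\tilde m_o^2)$. Hence

$$
\sqrt R\le\frac{16\,\tilde m_o^2}{m_{Z'}^2}. \tag{37}
$$

A ratio of $10^3$ then requires $\tilde m_o>1.4\,m_{Z'}$. For a common squark mass well above $\bar m$, Eqs. (1) and (37) determine $\sqrt R$ to within a factor of about two.

At the physical value of $v$, the top quark loop limits the ratio, and it is retained in Eq. (31). As an illustration, take $U(1)_N$ with $m_{Z'}=5$ TeV, exotic quarks between 2.5 and 3 TeV, and all squarks above 11 TeV. Then $\mathcal A^k>2.66$ and $\mathcal C<0.082$, while $|F(m_t^2)|\simeq0.094$. The ratio exceeds $10^3$ without $\mathcal T$. With $\mathcal T$ included and $|\zeta_t|,|\zeta_b|\le1$, it still exceeds 200. These figures omit the remaining $O(v^2)$ terms, which have no logarithmic enhancement.

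The parameter set of Ref. [4] has light squarks and lies outside the region (35), so a comment is needed. The charges printed there satisfy $2Q_Q+Q_{u^c}+Q_{d^c}=0$, whereas the invariance of the Yukawa couplings requires this sum to equal $Q_3$. In addition, the $U(1)'$ terms in the squark mass matrices of Ref. [4] are one quarter of those implied by the normalization of its $D$-term potential. Both differences affect $\mathcal C$.

With Eq. (3), a single generation of 300 GeV squarks contributes $\frac32[\tau f(\tau)-1]\simeq0.16+2.11\,i$ at $m_{S_3}=783$ GeV. This is larger in modulus than the loop of a 400 GeV exotic quark, which is at most $3/2$. The ordinary squarks therefore cannot be neglected at such masses.

## 7. Conclusions

We have determined conditions under which exotic loops dominate the gluon fusion of the singlet-like Higgs boson of the USSM. An exact decomposition of the squark propagator reduces the general flavor problem to pairs of directions in field space, and vacuum stability controls each pair. The resulting bound (23) holds for any number of exotic families and arbitrary complex soft terms. Its constants are optimal for a stable vacuum below the exotic quark threshold. We do not claim optimality in the other cases.

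For three families, the bound gives the criterion (32) for exotic dominance, the limits (36) on the total amplitude, and the converse (37). The sum rule (30) shows why a condition on the ordinary squarks is unavoidable.

Our results concern the one-loop amplitude and the tree-level potential. Electroweak corrections are of order $v^2$, apart from the logarithmically enhanced quark loops given explicitly in Eq. (18). For squarks lighter than $m_{S_3}/2$, Eq. (18) remains valid but the inequalities do not apply. Extending them to that range and to higher orders in QCD remains open.
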